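\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Syzygies of elliptic ruled surfaces via direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{itemize}
\item[] {\bf Introduction}
\item[\bf 1.] {\bf Background material}
\item[\bf 2.] {\bf A general result on tensor products}
\item[\bf 3.] {\bf Cohomology vanishings on elliptic ruled surfaces}
\item[\bf 4.] {\bf Syzygies of elliptic ruled surfaces}
\item[\bf 5.] {\bf The conjecture of Gallego and Purnaprajna}
\end{itemize}

\section*{Introduction}

This article gives a short proof, valid in every characteristic, of the theorem of Gallego and Purnaprajna on the syzygies of elliptic ruled surfaces.

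Given a very ample line bundle $L$ on a projective variety, regard $R=\bigoplus_{m\ge0}H^0(L^{m})$ as a module over $S=\operatorname{Sym}H^0(L)$. One says that $L$ satisfies property $N_p$ if $\Tor_j^S(R,\mathbf k)$ vanishes in degrees $\ge j+2$ for $0\le j\le p$. Thus $N_0$ is normal generation, $N_1$ adds that the ideal is generated by quadrics, and the higher properties ask for linear syzygies among those quadrics.

The result we reprove is [GP2], Theorem 6.1 (Theorem 4.1 below). Let $X$ be an elliptic ruled surface with invariant $e$, minimal section $C_0$ and fiber $f$, and let $p\ge1$. Then $L\equiv aC_0+bf$ satisfies $N_p$ if $a\ge p+1$ and
\[
\min(a+b,\ a+2b)\ge 2p+2\quad(e=-1),\qquad\qquad b-ae\ge 2p+2\quad(e\ge0).
\]
In particular any product of $p+1$ ample, base-point-free line bundles satisfies $N_p$. In [GP2] the characteristic must not divide $p+1$. We need no such condition.

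Let us compare with the proofs already available. The original one builds on the cases $p=0,1$, due to Homma and to Gallego and Purnaprajna (see [Ho], [GP1]). It proceeds by nested inductions on $p$ and on the coefficients of two line bundles, restricting at each step to a fiber or an elliptic curve, and it uses semistability theorems on the elliptic curves. Over $\mathbb C$, slope estimates give part of the theorem. Butler's results [Bu] cover the case $e\ge0$. Park [P1] found the optimal bound in that case, and for $e=-1$ he proved $N_p$ when $a\ge1$ and $a+2b\ge 2p+5$. Recently Niu and Wei [NW] obtained the optimal bound for $e=-1$, $b=0$ in characteristic $0$, by an induction on symmetric products. For $e=-1$ and $p\ge2$, these results leave out the classes with $b\neq0$ and $2p+2\le a+2b\le 2p+4$.

As in all these works, the task is to show that $H^1(M_L^{\otimes p+1}\otimes L)$ and similar groups vanish, where $M_L$ is the kernel of the evaluation map of $L$. In the simplest case $L$ is a product of $p+1$ small base-point-free bundles $B_j$, and we write
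\[
M_L^{\otimes p+1}\otimes L=(M_L\otimes B_1)\otimes\dots\otimes(M_L\otimes B_{p+1}).
\]
Each factor is globally generated on the fibers. By the lemma of Castelnuovo and Mumford, none of its twists by $\Pic^0(X)$ has $H^1$. These two properties together pass to tensor products, because the base curve is elliptic. This is the whole argument. It has no induction on $p$, $a$ or $b$, it does not assume the cases $p=0,1$, and it needs no theorem on the semistability of kernel bundles or tensor products.

The ingredients have known sources. Lemma 2.1 is the one-dimensional case of the ``preservation of vanishing'' of Pareschi and Popa ([PP], Proposition 3.1); we prove it from Riemann--Roch. The idea of sharing out $L$ among the factors $M_L$ and then using preservation of vanishing is taken from Caucci's work on abelian varieties [C]. The comparison of direct images in Proposition 2.3 is Butler's ([Bu], Lemma 3.2). The choice of the $B_j$, and the use of the Castelnuovo--Mumford lemma for a single factor, are already in [GP2] (see Lemma 4.8 there). Our contribution is to show that the case of a single factor suffices.

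The proof is complete at the end of Section 4. Section 5 is a supplement. There we refine the method to obtain the optimal bound for $e=-1$ over $\mathbb C$, which was, as far as we know, the part of [GP2], Conjecture 7.3 still open.

\section{Background material}

\begin{stm}{Convention}
In Sections 1 to 4 the ground field $\mathbf k$ is algebraically closed, of any characteristic.
\end{stm}

We follow [H], V.2. Thus $\pi:X=\mathbb P(E)\to C$ is a ruled surface over an elliptic curve, and $E$ is normalized: it is an extension of $\det E$ by $\cO_C$ and has no line subbundle of positive degree. We have $e=-\deg E\ge-1$ and $\pi_*\cO(C_0)=E$. The letter $\alpha$ always denotes an element of $\Pic^0(C)$, or its pullback to $X$. Two line bundles on $X$ are numerically equivalent exactly when they differ by some $\alpha$.

\medskip\noindent(1.1) Let $F$ be a vector bundle on $X$ with $H^1(F|_f)=0$ for every fiber $f$. By base change, $R^1\pi_*F=0$ and $\pi_*F$ is a vector bundle with fibers $H^0(F|_f)$. Hence $H^i(F\otimes\alpha)=H^i(\pi_*F\otimes\alpha)$ for all $i$, and in particular $H^2(F)=0$.

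\medskip
For a base-point-free line bundle $L$, the bundle $M_L$ is given by
\begin{equation}\tag{1.2}
0\to M_L\to H^0(L)\otimes\cO_X\to L\to0 .
\end{equation}

\begin{stm}{Lemma 1.3}
Suppose that $a=L\cdot f\ge0$ and that $H^1(L(-f))=0$ for every fiber $f$. Then $L$ is base-point-free, and each $M_L|_f$ is the direct sum of $\cO(-1)^{\oplus a}$ and a trivial bundle.
\end{stm}

\begin{proof}
The maps $H^0(L)\to H^0(L|_f)$ are onto, so $L$ is base-point-free and $H^1(M_L|_f)=0$. Moreover $M_L|_f$ has degree $-a$ and lies in a trivial bundle.
\end{proof}

We use two standard tools. The first is Green's criterion ([G], [L]).

\begin{stm}{Lemma 1.4}
Let $L$ be ample and base-point-free. If $H^1(\bigwedge^iM_L\otimes L^{q})=0$ for $1\le i\le p+1$ and all $q\ge1$, then $L$ is very ample and satisfies $N_p$.
\end{stm}

\begin{proof}
The Koszul complex shows that $\Tor^S_{i-1}(R,\mathbf k)_{i+q}$ is the cokernel of the map on global sections induced by the surjection in
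\[
0\to\textstyle\bigwedge^iM_L\otimes L^q\to\bigwedge^iH^0(L)\otimes L^q\to\bigwedge^{i-1}M_L\otimes L^{q+1}\to0 .
\]
So it vanishes. The case $i=1$ says that $L$ is normally generated; being ample, it is very ample.
\end{proof}

The second is the lemma of Castelnuovo and Mumford ([Mu], Theorem 2).

\begin{stm}{Lemma 1.5}
Let $L$ and $B$ be line bundles on $X$, with $B$ base-point-free. If $H^1(L\otimes B^{-1})=H^2(L\otimes B^{-2})=0$, then $H^0(L)\otimes H^0(B)\to H^0(L\otimes B)$ is onto.
\end{stm}

\begin{proof}
Put $W=H^0(B)$ and take cohomology along the exact Koszul complex
\[
\dots\to\textstyle\bigwedge^3W\otimes L\otimes B^{-2}\to\bigwedge^2W\otimes L\otimes B^{-1}\to W\otimes L\to L\otimes B\to0.\qedhere
\]
\end{proof}

\section{A general result on tensor products}

We begin on the base curve.

\begin{stm}{Lemma 2.1}
Let $F$ and $G$ be vector bundles on $C$. If $H^1(F)=0$ and $H^1(G\otimes\alpha)=0$ for all $\alpha$, then $H^1(F\otimes G\otimes\alpha)=0$ for all $\alpha$.
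\end{stm}

\begin{proof}
We use induction on the rank $r$ of $F$, the case $r=0$ being trivial. Fix $o\in C$. By Riemann--Roch $\deg F=h^0(F)\ge0$, so $h^0(F(o))\ge\deg F(o)\ge r$. Some nonzero section of $F(o)$ vanishes at some point $t$. Otherwise $r$ independent sections would trivialize $F(o)$, which has positive degree.

We get an injection $\cO(t-o)\to F$. Let $A\subset F$ be the saturation of its image. Since $A/\cO(t-o)$ has finite support and $\cO(t-o)$ has degree $0$, we have $H^1(A\otimes G\otimes\alpha)=0$. Finally $F/A$ is a vector bundle of rank $r-1$ with $H^1(F/A)=0$, so the induction hypothesis applies to it.
\end{proof}

\begin{stm}{Definition 2.2}
Let $F$ be a vector bundle on $X$ whose restriction to every fiber is globally generated. We call $F$ \emph{positive} if $H^1(F\otimes\alpha)=0$ for every $\alpha$, and \emph{semipositive} if this holds for at least one $\alpha$.
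\end{stm}

Twisting by $\alpha$ affects neither notion. For a line bundle, therefore, both depend only on the numerical class.

\begin{stm}{Proposition 2.3}
If $F$ is semipositive and $G$ is positive, then $F\otimes G$ is positive.
\end{stm}

\begin{proof}
We may assume $H^1(F)=0$. On each fiber, $F$ and $G$ are sums of line bundles of nonnegative degree. Hence so is $F\otimes G$, and $H^0(F|_f)\otimes H^0(G|_f)\to H^0((F\otimes G)|_f)$ is onto. By (1.1), the map
\[
\pi_*F\otimes\pi_*G\otimes\alpha\to\pi_*(F\otimes G)\otimes\alpha
\]
is onto. Its source has no $H^1$ by Lemma 2.1. Since $C$ is a curve, neither has its target.
\end{proof}

\section{Cohomology vanishings on elliptic ruled surfaces}

In this section we find the bundles to which Proposition 2.3 will be applied. The two lemmas on line bundles are known (see [GP1], \S3), and we include their proofs for completeness.

\begin{stm}{Lemma 3.1}
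The class $f$ is positive. If $e\ge0$, then $C_0+ef$ is semipositive. If $e=-1$, then $C_0$ is positive and $2C_0-f$ is semipositive.
\end{stm}

\begin{proof}
We take direct images. For $f$ we get a line bundle of degree $1$. For $C_0+ef$ with $e\ge0$ we get an extension of line bundles of degrees $0$ and $e$, and a general twist of it has no $H^1$.

If $e=-1$, then $E$ is stable of degree $1$, so $H^1(E\otimes\alpha)^*=\Hom(E,\alpha^{-1})=0$. For $2C_0-f$ we get $S^2E\otimes(\det E)^{-1}$, a quotient of $E\otimes E^*$. Now $H^1(E\otimes E^*\otimes\alpha)^*=\Hom(E\otimes\alpha,E)$. This vanishes if $\alpha^2\not\cong\cO$, since by stability a nonzero map would be an isomorphism.
\end{proof}

Call a line bundle \emph{basic} if its class is $C_0+(e+2)f$, or if $e=-1$ and its class is $2C_0$.

\begin{stm}{Lemma 3.2}
A basic line bundle $B$ is positive and base-point-free, and $B(-f)$ is semipositive.
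\end{stm}

\begin{proof}
By Lemma 3.1 and Proposition 2.3, the class $C_0+(e+1)f$ is positive for every $e$. So $B(-f)$ is semipositive in all cases, and $B=B(-f)\otimes\cO(f)$ is positive. If $B\equiv C_0+(e+2)f$, it is base-point-free by Lemma 1.3.

Now let $e=-1$ and $B=\cO(2C_0)\otimes\beta$ with $\beta\in\Pic^0(C)$. Since $h^0(E\otimes\alpha)=1$, the system $|\cO(C_0)\otimes\alpha|$ has a single member $C_\alpha$. Fix $z\in X$. The subsheaf $E_z=\pi_*(\mathcal I_z(C_0))$ of $E$ has rank $2$ and degree $0$, and it is semistable because $E$ is normalized. If $z\in C_\alpha$, then $\alpha^{-1}$ embeds in $E_z$ and is one of its Jordan--H\"older factors. So $z$ lies on at most two of the $C_\alpha$, and for general $\alpha$ the divisor $C_\alpha+C_{\beta\otimes\alpha^{-1}}\in|B|$ misses $z$.
\end{proof}

\begin{stm}{Proposition 3.3}
Let $L=B\otimes N$, where $B$ is basic and $N$ is a positive line bundle with $N\cdot f\ge1$. Then $L$ is base-point-free and $M_L\otimes B$ is positive.
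\end{stm}

\begin{proof}
The bundle $L(-f)=B(-f)\otimes N$ is positive by Lemma 3.2 and Proposition 2.3. By Lemma 1.3, $L$ is base-point-free and $M_L\otimes B$ is globally generated on every fiber.

The pair $(B\otimes\alpha,N\otimes\alpha^{-1})$ satisfies the same hypotheses as $(B,N)$, so it suffices to prove $H^1(M_L\otimes B)=0$. As $H^1(B)=0$, this group is the cokernel of $H^0(L)\otimes H^0(B)\to H^0(L\otimes B)$. We have $H^1(L\otimes B^{-1})=H^1(N)=0$. The bundle $L\otimes B^{-2}=N\otimes B^{-1}$ has degree $\ge-1$ on the fibers, so its $H^2$ vanishes by (1.1). Lemma 1.5 now applies.
\end{proof}

\section{Syzygies of elliptic ruled surfaces}

\begin{stm}{Theorem 4.1}
Let $X$ be an elliptic ruled surface over an algebraically closed field of any characteristic. Let $p\ge1$ and $L\equiv aC_0+bf$. Then $L$ satisfies $N_p$ in each of the following cases:
\begin{itemize}
\item[4.1.1.] $e=-1$, $a\ge p+1$, $a+b\ge2p+2$ and $a+2b\ge2p+2$;
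\item[4.1.2.] $e\ge0$, $a\ge p+1$ and $b-ae\ge2p+2$.
\end{itemize}
\end{stm}

\begin{proof}
The bundle $L$ is ample by [H], V.2.20 and V.2.21. Put $n=p+1\ge2$, and fix $1\le i\le n$ and $q\ge1$.

\smallskip
\emph{Step 1. $L=B_1\otimes\dots\otimes B_n\otimes P$, where the $B_j$ are basic and $P$ is a (possibly empty) product of semipositive line bundles.}

If $e\ge0$, then
\[
L\equiv n\,(C_0+(e+2)f)+(a-n)(C_0+ef)+(b-ae-2n)f .
\]
If $e=-1$, then
\[
L\equiv\begin{cases}
n(C_0+f)+(a-n)C_0+(b-n)f&\text{if } b\ge n,\\
b(C_0+f)+(n-b)(2C_0)+(a+b-2n)C_0&\text{if } 0\le b\le n,\\
n(2C_0)+(a+2b-2n)C_0+(-b)(2C_0-f)&\text{if } b\le0.
\end{cases}
\]
All the coefficients are nonnegative by hypothesis, so Lemma 3.1 gives the claim.

\smallskip
\emph{Step 2. $M_L^{\otimes i}\otimes L^q$ is positive.}

Since $n\ge2$, each $L\otimes B_j^{-1}$ still has a basic factor. So it is positive by Proposition 2.3, and it has degree $\ge1$ on the fibers. By Proposition 3.3, $L$ is base-point-free and every $M_L\otimes B_j$ is positive. Now apply Proposition 2.3 to the factors of
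\[
M_L^{\otimes i}\otimes L^q=\bigotimes_{j\le i}(M_L\otimes B_j)\otimes\bigotimes_{j>i}B_j\otimes P\otimes L^{q-1}.
\]

\emph{Step 3. $H^1(\bigwedge^iM_L\otimes L^q)=0$.}

Let $K$ be the kernel of the surjection $M_L^{\otimes i}\otimes L^q\to\bigwedge^iM_L\otimes L^q$. This surjection splits on each fiber, because $M_L|_f$ is a sum of line bundles. So $K|_f$ is globally generated, and $H^2(K)=0$ by (1.1). Hence $H^1(\bigwedge^iM_L\otimes L^q)$ is a quotient of $H^1(M_L^{\otimes i}\otimes L^q)=0$. Lemma 1.4 ends the proof.
\end{proof}

The two statements announced in the introduction of [GP2] follow as they do there.

\begin{stm}{Corollary 4.2}
Let $p\ge1$. A product of $p+1$ ample, base-point-free line bundles on $X$ satisfies $N_p$. So does the product of $\omega_X$ with $2p+3$ ample line bundles.
\end{stm}

\begin{proof}
Consider the linear forms $a+b$ and $a+2b$ if $e=-1$, and the form $b-ae$ if $e\ge0$. An ample class has $a\ge1$, and these forms are $\ge1$ on it ([H], V.2.20 and V.2.21). They are $\ge2$ if the bundle is also base-point-free ([GP1], Proposition 3.5 and the remarks after it). On $\omega_X\equiv-2C_0-ef$ they are $\ge-1$. Adding up gives the hypotheses of Theorem 4.1.
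\end{proof}

\section{The conjecture of Gallego and Purnaprajna}

Nothing above depends on this section, in which $\mathbf k=\mathbb C$ and $e=-1$. In Section 4 each factor $M_L$ used up a whole basic bundle. If we keep track of slopes, we can give each factor at most one copy of $\cO(C_0)$ instead. This leads to the following result.

\begin{stm}{Theorem 5.1}
Let $p\ge1$ and $L\equiv aC_0+bf$. If $a\ge1$, $a+b\ge p+3$ and $a+2b\ge p+3$, then $L$ satisfies $N_p$.
\end{stm}

We use these standard facts about bundles on $C$. Tensor products and symmetric powers of semistable bundles are semistable. A semistable bundle of positive slope has no $H^1$. Every bundle is a direct sum of semistable ones. We also use the genus one case of [Bu], Theorem 1.2: if $V$ is semistable of slope $\ge2$, then the kernel of $H^0(V)\otimes\cO_C\to V$ is semistable.

Put $y=a+2b\ge4$. For $a'\ge0$, a line bundle of class $a'C_0+b'f$ has semistable direct image, of rank $a'+1$ and slope $(a'+2b')/2$. In particular $H^1(L)=0$, $h^0(L)=(a+1)y/2$, and Lemma 1.3 applies to $L$.

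\begin{stm}{Lemma 5.2}
The bundles $G_0=\pi_*M_L$ and $G_1=\pi_*(M_L(C_0))$ are semistable. The rank of $G_1$ is $r=(a+1)y-a-2$, and
\[
\mu(G_0)=-\frac y{y-2},\qquad \mu(G_1)=\frac12-\frac{(a+2)y}{2r}.
\]
\end{stm}

\begin{proof}
From (1.2) we get exact sequences
\begin{gather*}
0\to G_0\to H^0(L)\otimes\cO_C\to\pi_*L\to0,\\
0\to G_1\to H^0(L)\otimes E\to\pi_*(L(C_0))\to0 .
\end{gather*}
They give the ranks and slopes, and $G_0$ is semistable by Butler's theorem. For $G_1$ we use Mukai's Fourier transform [M2] and his notion of semihomogeneity [M1].

Let $J=\Pic^0(C)$. We write $u$ for the projections to $J$ and omit the other pullbacks. Since $h^0(E\otimes\alpha)=1$ and $h^1(E\otimes\alpha)=0$, we can choose a Poincar\'e bundle $\cP$ on $C\times J$ with $u_*(E\otimes\cP)=\cO_J$. For a bundle $G$ on $C$ put $\widehat G=R^1u_*(G\otimes\cP)$.

\smallskip
\emph{Step 1. $\widehat G_1$ is the direct image of a line bundle on $C\times J$.}

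The generating section of $E\otimes\cP$ vanishes nowhere, because $E$ is normalized. So it defines a divisor $Y\subset X\times J$ that maps isomorphically to $C\times J$, with $\cO(Y)=\cO(C_0)\otimes\cP$. The fiber of $Y$ over $\alpha$ is $C_\alpha$. Twisting (1.2) by $\cO(Y)$ and applying $u_*$ gives the exact sequence
\[
H^0(L)\otimes\cO_J\to u_*(L(Y))\to\widehat G_1\to0,
\]
where the first map is multiplication by the equation of $Y$. This map is injective over each $\alpha$, so $H^0(G_1\otimes\alpha)=0$ for all $\alpha$. As $H^1(L)=0$, its cokernel is $u_*N$ with $N=L(Y)|_Y$. The degree of $N$ on the fibers of $u$ is $a+b+1>0$.

\smallskip
\emph{Step 2. $\widehat G_1$ is semistable.}

Let $t\in J$, and write $\tau$ for translations. Since $N$ has nonzero degree on $C\times\{0\}$, there is $c\in C$ such that $\tau_{(c,t)}^*N\otimes N^{-1}\in\Pic^0(C\times J)$ is trivial on $C\times\{0\}$. This bundle is then $u^*\beta_t$ for some $\beta_t\in\Pic^0(J)$. Therefore $\tau_t^*F\cong F\otimes\beta_t$ holds for $F=\widehat G_1$. By uniqueness, it also holds when $F$ is the maximal destabilizing subbundle of $\widehat G_1$. Taking determinants gives $\varphi(t)^{\deg F}\cong\beta_t^{\operatorname{rk}F}$, where $\varphi:J\to\Pic^0(J)$ is the principal polarization. As this is true for all $t$, the two bundles have the same slope.

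\smallskip
\emph{Step 3. $G_1$ is semistable.}

Let $G$ be a direct summand of $G_1$, of rank $\rho>0$ and degree $\delta$. Then $u_*(G\otimes\cP)=0$, and $\widehat G$ is a direct summand of the vector bundle $\widehat G_1$. By Grothendieck--Riemann--Roch, $\widehat G$ has rank $-\delta$ and degree $\rho-m\delta$, where $m$ is the degree of $\cP$ on $\{o\}\times J$ for a point $o\in C$. So $\delta\ne0$, and Step 2 gives $m-\rho/\delta=\mu(\widehat G_1)$. Hence all summands of $G_1$ have the same slope.
\end{proof}

\begin{proof}[{\upshape(5.3)} Proof of Theorem 5.1]
The bundle $L$ is ample by [H], V.2.21. Fix $1\le i\le p+1$ and $q\ge1$, and put $j=\min(i,a)$. The exterior product gives a map
\begin{equation}\tag{5.3.1}
G_1^{\otimes j}\otimes G_0^{\otimes (i-j)}\otimes\pi_*(L^q(-jC_0))\to\pi_*\big(\textstyle\bigwedge^iM_L\otimes L^q\big).
\end{equation}
On a fiber, $\bigwedge^iM_L\otimes L^q$ is a sum of line bundles $\ell_1\otimes\dots\otimes\ell_i\otimes\cO(qa)$, where the $\ell_\nu$ are distinct summands of $M_L|_f$. By Lemma 1.3 at most $j$ of them are $\cO(-1)$, and the others are trivial. List the negative ones first. Then all the factors of
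\[
\ell_1(1)\otimes\dots\otimes\ell_j(1)\otimes\ell_{j+1}\otimes\dots\otimes\ell_i\otimes\cO(qa-j)
\]
have nonnegative degree. So (1.1) applies to $\bigwedge^iM_L\otimes L^q$, and (5.3.1) is onto. By Lemma 5.2 its source is semistable of slope $\frac y2(q-\sigma)$, where
\[
\sigma=\frac{j(a+2)}r+\frac{2(i-j)}{y-2}.
\]
By Lemma 1.4 it remains to show that $\sigma<1$. The hypotheses give $i\le y-2$ and $2i\le a+y-4$.

If $i\le a$, we need $r>i(a+2)$. For $y\le a$ this follows from $r-(a+2)(y-2)=a+2-y>0$. For $y\ge a$ it follows from $2r-(a+2)(a+y-4)=a(y-a)+4>0$.

If $i>a$, then $j=a$. Since $r-a(y-2)=a+y-2>0$, we get
\[
\sigma<\frac{a+2}{y-2}+\frac{y-a-4}{y-2}=1.\qedhere
\]
\end{proof}

\noindent(5.4) Park proved that the three inequalities of Theorem 5.1 are necessary for $N_p$ ([P2], Theorem 1.1). He also proved that for $e\ge0$ property $N_p$ is equivalent to $a\ge1$ and $b-ae\ge p+3$ ([P1], Theorem 1.4). The case $e=-1$, $p=0$ is due to Homma [Ho]. Together with Theorem 5.1, these results establish Conjecture 7.3 of [GP2] over $\mathbb C$. As observed in [GP2], \S7, it follows that $\omega_X\otimes A^{p+4}$ satisfies $N_p$ for every ample $A$ on a complex elliptic ruled surface. This is the bound proposed by Mukai.

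\end{document}
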